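\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\g{\gamma}
\newcommand\cS{\mathcal S}
\newcommand\pf{\noindent{\it Proof.}\ }
\newcommand\eop{\hfill$\square$\par\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}

\begin{document}
\title{Intersection numbers of the Selberg cycle\\ and interlacing roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} We give a short proof of the formulae of Mimachi and Yoshida for the self-intersection numbers of the cycle and the form of the Selberg integral. The cell of interlacing roots, which Anderson used to evaluate the integral, is a product in two ways. Comparing the two gives a two-term recurrence, the same for cycles and for forms. No blow-up and no summation formula is needed.

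\tableofcontents

\bigskip
\begin{center}{\bf Introduction}\end{center}

We compute the self-intersection numbers of the domain and of the differential form of the Selberg integral $\int_{(0,1)^n}v\,\omega_n$, where
$$v=v_n(\alpha,\beta)=\prod_{i=1}^n t_i^\alpha(1-t_i)^\beta\prod_{i<j}(t_i-t_j)^{2\g},\qquad
\omega_n=\frac{dt_1\wedge\cdots\wedge dt_n}{\prod_{i=1}^n t_i(1-t_i)}.$$
The branches of $v^{\pm1}$ span mutually dual local systems $\cS^\pm$ on
$$Y_n=\{t\in(\C\setminus\{0,1\})^n\mid t_1,\dots,t_n\mbox{ are distinct}\}.$$
The set $\Delta^n=(0,1)^n\cap Y_n$ consists of $n!$ chambers. Give each of them the orientation of $\R^n$ and the {\it standard} load, in which the base of every power in $v^{\pm1}$ is replaced by its absolute value. This defines a class in each of the locally finite homology groups $H_n^{\rm lf}(Y_n,\cS^\pm)$. If both classes come from compact cycles, we call $\Delta^n$ {\it regularizable} and write $\Delta^n\bullet\Delta^n$ for their intersection number. The number $\omega_n\bullet\omega_n$ is defined similarly, with compactly supported forms. Details, including the sign convention, are in \S2.3.

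The following two formulae are due to Mimachi and Yoshida \cite{MY}. Put $a=e^{2\pi i\alpha}$, $b=e^{2\pi i\beta}$, $g=e^{2\pi i\g}$.

\begin{thm}
Suppose that
\begin{equation}\label{A}
\alpha+(j-1)\g,\quad \beta+(j-1)\g,\quad j\g\ \notin\Z\qquad(1\le j\le n).
\end{equation}
Then $\Delta^n$ is regularizable, and
$$J_n(\alpha,\beta):=\Delta^n\bullet\Delta^n
=n!\prod_{j=1}^n\frac{1-abg^{n+j-2}}{(1-ag^{j-1})(1-bg^{j-1})}\ \frac{1-g}{1-g^j}.$$
\end{thm}

\begin{thm}
Suppose, in addition to $(\ref{A})$, that
\begin{equation}\label{B}
\alpha+\beta+(n+j-2)\g\notin\Z\qquad(1\le j\le n).
\end{equation}
Then $\omega_n$ is regularizable, and
$$\omega_n\bullet\omega_n=(2\pi i)^n\prod_{j=1}^n\frac{\alpha+\beta+(n+j-2)\g}{(\alpha+(j-1)\g)(\beta+(j-1)\g)}.$$
\end{thm}

In \cite{MY} the exponents are taken to be generic. Condition (\ref{A}) says only that no denominator in Theorem 1 vanishes. The usual genericity condition (cf.\ \cite[\S1.2]{Mi}) is that none of
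$$k(\alpha+(k-1)\g),\quad k(\beta+(k-1)\g),\quad k(\alpha+\beta+(2n-k-1)\g)\qquad(1\le k\le n)$$
and $k(k-1)\g$ $(2\le k\le n)$ is an integer. It implies both (\ref{A}) and (\ref{B}). (For $n=1$ the exponent $\g$ does not occur in $v$ and is to be ignored.)

\medskip
{\it We prove both theorems by one induction, which starts from the interval.} Consider the cell
$$0<t_1<s_1<t_2<\cdots<s_{n-1}<t_n<1.$$
Partial fractions turn it into the product of a chamber of $\Delta^n$ and a simplex, and also into the product of a chamber of $\Delta^{n-1}$ and another simplex. In the complex domain each of these substitutions misses a hypersurface, and deleting a hypersurface might change an intersection number. The main observation is that these two hypersurfaces have no twisted cohomology. So both products give the same self-intersection number, and this expresses $J_n$ through $J_{n-1}$. Only textbook facts on the cohomology of local systems are quoted; they are listed in \S2.3.

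\medskip\noindent
{\bf Relation with earlier proofs.} The proof of Theorem 1 in \cite{MY} follows the method of Kita and Yoshida \cite{KY}. It blows up the arrangement, determines how the truncated chambers touch, and adds up the contributions of all common faces by means of the $q$-binomial theorem and two $q$-Chu--Vandermonde summations. Theorem 2 is proved there by a separate summation. Mimachi, Ohara and Yoshida \cite{MOY} evaluate intersection numbers of Selberg type by an induction with local systems of higher rank; here all local systems have rank one. As noted in \cite{MY}, Theorem 1 can also be deduced from Theorem 2, given Selberg's formula, the twisted period relations and the one-dimensionality of the symmetric part of the cohomology. We use none of these results.

\medskip\noindent
{\bf Relation with Anderson's method.} The interlacing cell and its two parametrizations (\S2.1) are taken from Anderson's proof \cite{An2} of Selberg's formula; the integral over interlacing roots goes back to Dixon (see \cite{FW}). The same device evaluates the analogues of the Selberg integral over finite fields \cite{An1} and over local fields \cite{FZ}; see also \cite{DL} for a cohomological study of the finite field sums. Our vanishing statement is the topological counterpart of the vanishing of a non-trivial character sum. A reduction to products of simplices by a change of variables also appears in Goto's computation \cite{Go} for Lauricella's $F_C$. What this note adds is that Anderson's substitutions apply directly to the intersection pairings.

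\section{A look at the 1D and 2D cases}

{\bf Notation:} Until \S4 we write $[\lambda]:=1-e^{2\pi i\lambda}$. We do not distinguish $f^\lambda$ from $(-f)^\lambda$, since they give the same local system and the same standard load.

\subsection{1D: The interval}

Let $v=t^\alpha(1-t)^\beta$ with $\alpha,\beta\notin\Z$. Then $\Delta^1=(0,1)$ is regularizable, and
\begin{equation}\label{int}
\Delta^1\bullet\Delta^1=\frac{[\alpha+\beta]}{[\alpha][\beta]}.
\end{equation}
If also $\alpha+\beta\notin\Z$, then $\omega_1$ is regularizable, and
\begin{equation}\label{intform}
\omega_1\bullet\omega_1=2\pi i\,\frac{\alpha+\beta}{\alpha\beta}.
\end{equation}
These formulae are classical \cite{KY,CM}. Their proofs are recalled in the Appendix.

\subsection{2D: One cell seen in two ways}

This subsection is only an illustration. Take $P(z)=(z-t_1)(z-t_2)$ and a point $s$, and load the cell $0<t_1<s<t_2<1$ with $\Phi=P(0)^\alpha P(1)^\beta P(s)^\g$. The substitution $s=(1-x)t_1+xt_2$ gives
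$$\Phi=v_2(\alpha,\beta)\cdot x^\g(1-x)^\g,$$
where $x$ runs over an interval. The substitution $P(0)=sy_0$, $P(s)=-s(1-s)y_1$, $P(1)=(1-s)y_2$ gives
$$\Phi=v_1(\alpha+\g,\beta+\g)\cdot y_0^\alpha y_1^\g y_2^\beta,\qquad y_0+y_1+y_2=1,$$
where $y$ runs over a triangle. We shall see that self-intersection numbers factor accordingly:
$$\frac{J_2(\alpha,\beta)}{2}\cdot\frac{[2\g]}{[\g]^2}
=\frac{[\alpha+\beta+2\g]}{[\alpha+\g][\beta+\g]}\cdot\frac{[\alpha+\beta+\g]}{[\alpha][\g][\beta]}.$$
This is Theorem 1 for $n=2$.

\section{The $n$D case}

\subsection{The interlacing cell}

Let $n\ge2$. For monic polynomials
$$P(z)=\prod_{i=1}^n(z-t_i),\qquad Q(z)=\prod_{j=1}^{n-1}(z-s_j),$$
let $R=\prod_iQ(t_i)=\pm\prod_jP(s_j)$ be the resultant. Using the {\it coefficients} of $P$ and $Q$ as coordinates, put
$$W=\{(P,Q)\in\C^{2n-1}\mid P(0)P(1)R\ne0\},\qquad \Phi=P(0)^\alpha P(1)^\beta R^\g.$$
Let $D\subset W$ be the set of pairs whose roots can be numbered so that
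$$0<t_1<s_1<t_2<\cdots<s_{n-1}<t_n<1.$$
It is open in $\R^{2n-1}$. It is closed in $W$, because none of these inequalities can become an equality there. We orient $D$ by the coordinates and give it the standard load.

\medskip\noindent
{\bf Notation:} Put
$$\Sigma_m=\{x\in(\C^*)^m\mid x_1+\cdots+x_m=1\},\qquad \sigma_m=\Sigma_m\cap\R_{>0}^m,$$
and orient the simplex $\sigma_m$ by $dx=dx_1\wedge\cdots\wedge dx_{m-1}$. For a monic polynomial $G$, let $dG$ be the wedge product of the differentials of its lower coefficients. Put $V(r)=\prod_{i<j}(r_i-r_j)$, so that $dP=\pm V(t)\,dt$ and $dQ=\pm V(s)\,ds$. Every undetermined sign $\pm$ depends only on the numbers of variables.

\begin{lmm}
Let $F=\prod_{i=1}^m(z-r_i)$ have distinct roots. The expansion
$$\frac{G(z)}{F(z)}=\sum_{i=1}^m\frac{x_i}{z-r_i},\qquad\mbox{that is,}\qquad G(r_i)=x_iF'(r_i),$$
identifies $\Sigma_m$ with the set of monic polynomials $G$ of degree $m-1$ prime to $F$, and $dG=\pm V(r)\,dx$ for fixed $r$. If the $r_i$ are real, then $x\in\sigma_m$ if and only if $G$ has a root in each of the $m-1$ gaps between them.
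\end{lmm}

\pf The expansion is a linear isomorphism from $\C^m$ onto the polynomials of degree less than $m$, and $\sum x_i$ is the coefficient of $z^{m-1}$. This gives the first claim. The map from $x$ to the values $G(r_i)$ has determinant $\prod F'(r_i)=\pm V(r)^2$, and the map from the coefficients of $G$ to these values has determinant $\pm V(r)$. This gives the Jacobian.

Let the $r_i$ be real. If all $x_i>0$, then $G/F$ runs from $+\infty$ to $-\infty$ on each gap. Conversely, if $G$ has a root in each gap, then $G(r_i)$ and $F'(r_i)$ have equally many negative factors, so $x_i>0$.\eop

Applying the lemma to $(F,G)=(P,Q)$ and to $(F,G)=(z(z-1)Q,\,P)$, we get maps
\begin{align*}
p&:Y_n\times\Sigma_n\ni(t,x)\longmapsto(P,Q)\in W,& \frac QP&=\sum_{i=1}^n\frac{x_i}{z-t_i},\\
q&:Y_{n-1}\times\Sigma_{n+1}\ni(s,y)\longmapsto(P,Q)\in W,& \frac P{z(z-1)Q}&=\sum_{j=0}^{n}\frac{y_j}{z-s_j},
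\end{align*}
where $s=(s_1,\dots,s_{n-1})$, $s_0=0$ and $s_n=1$. Let $Z_p$ and $Z_q$ be the closed subsets of $W$ on which $P$ and $z(z-1)Q$, respectively, have a multiple root.

\begin{prp}
The map $p$ is an $n!$-fold covering of $W\setminus Z_p$, and $q$ is an $(n-1)!$-fold covering of $W\setminus Z_q$. We have
$$p^*\Phi=v_n(\alpha,\beta)\cdot(x_1\cdots x_n)^\g,\qquad
q^*\Phi=v_{n-1}(\alpha+\g,\beta+\g)\cdot y_0^\alpha(y_1\cdots y_{n-1})^\g y_n^\beta,$$
and, as oriented and standardly loaded cycles,
$$p^{-1}D=\pm\,\Delta^n\times\sigma_n,\qquad q^{-1}D=\pm\,\Delta^{n-1}\times\sigma_{n+1}.$$
\end{prp}

\pf By Lemma 1, a preimage under $p$ or $q$ is just an ordering of the distinct roots of $P$ or of $Q$. This gives the coverings. For $p$ the lemma also gives
\begin{equation}\label{p}
\begin{gathered}
P(0)=\pm\prod t_i,\qquad P(1)=\prod(1-t_i),\qquad R=\pm V(t)^2\prod x_i,\\
dP\wedge dQ=\pm V(t)^2\,dt\wedge dx.
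\end{gathered}
\end{equation}
For $q$, with products over $1\le j\le n-1$, it gives
\begin{equation}\label{q}
\begin{gathered}
P(0)=\pm y_0\prod s_j,\qquad P(1)=y_n\prod(1-s_j),\\
R=\pm V(s)^2\prod s_j(1-s_j)y_j,\\
dP\wedge dQ=\pm V(s)^2\prod s_j(1-s_j)\ ds\wedge dy.
\end{gathered}
\end{equation}
The formulae for $\Phi$ follow, and taking absolute values shows that standard loads correspond. The last assertion of Lemma 1 identifies the preimages of $D$ as sets. Each Jacobian has one and the same sign on all components of the preimage, so the orientations are as stated.\eop

\subsection{Exponents along the missing loci}

Let $M$ be a complex manifold carrying a function $u=\prod f_k^{\lambda_k}$, with the $f_k$ holomorphic and nowhere zero.

\medskip\noindent
{\bf Terminology:} A closed set $Z\subset M$ is {\it negligible} if it has a continuous map to some $\C^N$ such that every non-empty fibre is a product $\C^*\times E$ on which
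$$u=w^\lambda\cdot(\mbox{a multi-valued function on }E),\qquad\lambda\notin\Z.$$
Here $w$ is the coordinate on $\C^*$. Both $E$ and $\lambda$ may vary with the fibre.

\begin{prp}
Under condition $(\ref{A})$, the sets $Z_p$ and $Z_q$ are negligible for $\Phi$.
\end{prp}

\pf Let $F$ have degree $m$ but only $k\le m-1$ distinct roots. By interpolation, the values at these roots are part of an affine coordinate system on the space of monic $G$ of degree $m-1$. So the $G$ prime to $F$ form a product $(\C^*)^k\times\C^{m-1-k}$. This describes the fibres of the maps $Z_p\ni(P,Q)\mapsto P$ and $Z_q\ni(P,Q)\mapsto Q$. On each fibre, $\Phi$ is a constant times a product of powers of the $k$ values.

For $Z_p$ take $w=Q(r)$, where $r$ is a root of $P$. Its exponent is $\mu\g$, where $1\le\mu\le n$ is the multiplicity of $r$. For $Z_q$ take $w=P(0)$. Its exponent is $\alpha+\mu\g$, where $0\le\mu\le n-1$ is the order of $Q$ at $0$. By (\ref{A}), neither is an integer.\eop

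\subsection{Two rules for intersection numbers}

Let $M$ and $u$ be as above, let $\ell=\dim_\C M$, and let $\cS^\pm$ be spanned by the branches of $u^{\pm1}$. The cohomology of $\cS^\pm$, with or without compact supports, is that of smooth forms with the differential $d\mp d\log u\,\wedge$. We use three standard facts (see \cite[Chapters 2 and 3]{Di}).
\begin{itemize}
\item[(a)] {\it Poincar\'e duality.} We have $H^{\rm lf}_k\cong H^{2\ell-k}$ and $H_k\cong H_c^{2\ell-k}$, compatibly with the natural maps, and intersection corresponds to the wedge product. Integration identifies $H^k(M,\cS^\pm)$ with the dual of $H_c^{2\ell-k}(M,\cS^\mp)$.
\item[(b)] For a closed set $Z\subset M$ there is an exact sequence
$$\cdots\to H_c^{k-1}(Z)\to H_c^k(M\setminus Z)\to H_c^k(M)\to H_c^k(Z)\to\cdots.$$
\item[(c)] Let $Z\to B$ be a continuous map of locally compact Hausdorff spaces. If a local system on $Z$ has $H_c^*=0$ on every fibre, then it has $H_c^*=0$ on $Z$. (This is the Leray spectral sequence with compact supports; no local triviality is required.)
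\end{itemize}

We treat two kinds of objects $\xi$ together. Each gives two cohomology classes $\xi_1,\xi_2$ of degree $\ell$ with mutually dual coefficients.
\begin{itemize}
\item A {\it cycle} is an oriented real $\ell$-dimensional submanifold, closed in $M$, loaded with a nowhere zero section of $\cS^+$. Let $\xi_1$ be its Poincar\'e dual, and $\xi_2$ that of the same submanifold with the reciprocal load.
\item A {\it form} is a holomorphic $\ell$-form. Let $\xi_1$ and $\xi_2$ be its classes for $d+d\log u\,\wedge$ and $d-d\log u\,\wedge$.
\end{itemize}
We call $\xi$ {\it regularizable} if both classes have compactly supported representatives. With such representatives,
$$\xi\bullet\xi=(-1)^{\ell(\ell-1)/2}\int_M\xi_1\wedge\xi_2 .$$
By Stokes' theorem the value does not change when one representative is replaced by any cohomologous form. By (a), for cycles these are the notions of the Introduction. The sign gives the convention of \cite{MY}, in which self-intersection numbers are multiplicative. Note that $\xi$ and $-\xi$ have the same self-intersection number.

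\begin{lmm}[products]
Let $\xi$ on $(M,u)$ and $\eta$ on $(M',u')$ be two cycles or two forms, with $\eta$ regularizable. If $\xi$ is regularizable, then so is $\xi\times\eta$ on $(M\times M',uu')$, and
$$(\xi\times\eta)\bullet(\xi\times\eta)=(\xi\bullet\xi)(\eta\bullet\eta).$$
Conversely, if $\xi\times\eta$ is regularizable and $\eta\bullet\eta\ne0$, then $\xi$ is regularizable.
\end{lmm}

\pf Up to a common sign, the classes of $\xi\times\eta$ are $\xi_1\wedge\eta_1$ and $\xi_2\wedge\eta_2$. So the formula is Fubini's theorem. For the converse, choose $\eta_2$ with compact support. The operation $\theta\mapsto\int_{M'}\theta\wedge\eta_2$ is defined on cohomology and preserves compact supports. It sends $\xi_1\wedge\eta_1$ to $\pm(\eta\bullet\eta)\xi_1$, so $\xi_1$ has a compactly supported representative. The same argument applies to $\xi_2$.\eop

\begin{lmm}[change of variables]
Let $Z\subset M$ be negligible, and let $f:M'\to M\setminus Z$ be a holomorphic $N$-fold covering. Let $\xi$ be a cycle or a form on $(M,u)$, and $f^*\xi$ its inverse image on $(M',f^*u)$. Then $f^*\xi$ is regularizable if and only if $\xi$ is, and in that case
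$$f^*\xi\bullet f^*\xi=N\ \xi\bullet\xi.$$
\end{lmm}

\pf The homology of $\C^*$ twisted by $w^{\pm\lambda}$ is that of a circle, namely the kernel and the cokernel of multiplication by $e^{\pm2\pi i\lambda}-1$ on $\C$. For $\lambda\notin\Z$ it vanishes, so $H_c^*(\C^*)=0$ by (a). Apply (c), first to $\C^*\times E\to E$ and then to the given map on $Z$. We get $H_c^*(Z,\cS^\pm)=0$.

Put $U=M\setminus Z$. By (b), extension by zero $H_c^*(U,\cS^\pm)\to H_c^*(M,\cS^\pm)$ is bijective. By (a), so is its transpose, the restriction $H^*(M,\cS^\mp)\to H^*(U,\cS^\mp)$. Hence $\xi$ is regularizable if and only if $\xi|_U$ is. Moreover, compactly supported representatives on $U$, extended by zero, are representatives on $M$. So we may replace $M$ by $U$.

Now the pull-back $f^*$ and the sum over the sheets $f_*$ commute with the differentials, preserve compact supports, and satisfy $f_*f^*=N$. This proves the equivalence. The formula follows from $\int_{M'}f^*\theta=N\int_U\theta$.\eop

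\section{Evaluation}

\subsection{Evaluation for a simplex}

The following value is known \cite{KY}. The two rules reduce it to the interval.

\begin{prp}
Load $\sigma_m$ standardly with $x_1^{\lambda_1}\cdots x_m^{\lambda_m}$, and put $\Lambda_k=\lambda_1+\cdots+\lambda_k$. If none of $\lambda_1,\dots,\lambda_m,\Lambda_1,\dots,\Lambda_{m-1}$ is an integer, then $\sigma_m$ is regularizable and
$$\sigma_m\bullet\sigma_m=\frac{[\Lambda_m]}{[\lambda_1]\cdots[\lambda_m]}\qquad(m\ge2).$$
\end{prp}

\pf The case $m=2$ is (\ref{int}). For $m\ge3$, the map
\begin{equation}\label{cone}
\Sigma_{m-1}\times Y_1\ni(x',r)\longmapsto(rx',\,1-r)\in\Sigma_m
\end{equation}
is an isomorphism onto the complement of $Z=\{x_1+\cdots+x_{m-1}=0\}$. The functions $w=x_1$ and $x_i/x_1$ $(1<i<m)$ write $Z$ as a product $\C^*\times E$, in which $w$ has exponent $\Lambda_{m-1}$. So $Z$ is negligible. The inverse image of $\sigma_m$ is $\pm\sigma_{m-1}\times(0,1)$, where the interval is loaded with $r^{\Lambda_{m-1}}(1-r)^{\lambda_m}$. By induction and Lemmas 2 and 3, $\sigma_m$ is regularizable and
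$$\sigma_m\bullet\sigma_m=\frac{[\Lambda_{m-1}]}{[\lambda_1]\cdots[\lambda_{m-1}]}\cdot\frac{[\Lambda_m]}{[\Lambda_{m-1}][\lambda_m]},$$
as required.\eop

\subsection{The recurrence for $J_n$, and the proof of Theorem 1}

We use induction on $n$. The case $n=1$ is (\ref{int}), so let $n\ge2$. Condition (\ref{A}) for $(n,\alpha,\beta)$ implies the same condition for $(n-1,\alpha+\g,\beta+\g)$. It also allows us to apply Proposition 3 to the two simplices of Proposition 1, whose exponents are $(\g,\dots,\g)$ and $(\alpha,\g,\dots,\g,\beta)$. By Proposition 2, Lemma 3 applies to $p$ and to $q$.

By the induction hypothesis and Lemma 2, $q^{-1}D=\pm\Delta^{n-1}\times\sigma_{n+1}$ is regularizable. By Lemma 3, so are $D$ and $p^{-1}D=\pm\Delta^n\times\sigma_n$. Since $\sigma_n\bullet\sigma_n=[n\g]/[\g]^n\ne0$, Lemma 2 shows that $\Delta^n$ is regularizable. The same two lemmas compute $D\bullet D$ through $p$ and through $q$:
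\begin{equation}\label{rec}
\frac{J_n(\alpha,\beta)}{n!}\cdot\frac{[n\g]}{[\g]^n}
\ =\ D\bullet D\ =\
\frac{J_{n-1}(\alpha+\g,\beta+\g)}{(n-1)!}\cdot\frac{[\alpha+\beta+(n-1)\g]}{[\alpha][\g]^{n-1}[\beta]}.
\end{equation}
The induction hypothesis reads
$$\frac{J_{n-1}(\alpha+\g,\beta+\g)}{(n-1)!}
=\prod_{j=2}^n\frac{[\alpha+\beta+(n+j-2)\g]}{[\alpha+(j-1)\g][\beta+(j-1)\g]}\ \prod_{j=1}^{n-1}\frac{[\g]}{[j\g]}.$$
The recurrence (\ref{rec}) supplies the factor $j=1$ of the first product and the factor $j=n$ of the second. Hence
\begin{equation}\label{final}
J_n(\alpha,\beta)=n!\prod_{j=1}^n\frac{[\alpha+\beta+(n+j-2)\g]}{[\alpha+(j-1)\g][\beta+(j-1)\g]}\ \frac{[\g]}{[j\g]},
\end{equation}
which is Theorem 1.\eop

\section{Proof of Theorem 2}

We repeat \S3 with forms in place of cycles. Replace $\Delta^n$, $\sigma_m$ and $D$ by
$$\omega_n,\qquad \varphi_m=\frac{dx}{x_1\cdots x_m},\qquad \Omega=\frac{dP\wedge dQ}{P(0)P(1)R},$$
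and let $[\lambda]$ now mean $\lambda/2\pi i$. Then (\ref{intform}) has the same shape as (\ref{int}).

The map (\ref{cone}) has Jacobian $\pm r^{m-2}$, so it pulls $\varphi_m$ back to $\pm\varphi_{m-1}\wedge\omega_1$. Thus Proposition 3 and its proof hold for $\varphi_m$, under the extra condition $\Lambda_m\notin\Z$ required by (\ref{intform}). For our two simplices these sums are $n\g$ and $\alpha+\beta+(n-1)\g$. They are not integers, by (\ref{A}) and (\ref{B}).

Formulae (\ref{p}) and (\ref{q}) give
$$p^*\Omega=\pm\,\omega_n\wedge\varphi_n,\qquad q^*\Omega=\pm\,\omega_{n-1}\wedge\varphi_{n+1}.$$
Condition (\ref{B}) also passes from $(n,\alpha,\beta)$ to $(n-1,\alpha+\g,\beta+\g)$. So the induction of \S3.2 shows that $\omega_n$ is regularizable and that $\omega_n\bullet\omega_n$ is the right-hand side of (\ref{final}). Since now $\prod_j[\g]/[j\g]=1/n!$, this is Theorem 2.\eop

\section{Appendix}

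We recall the standard proofs of (\ref{int}) and (\ref{intform}), following \cite{KY} and \cite{CM}.

\subsection{The cycle $\Delta^1$}

Let $S_0$ and $S_1$ be the positively oriented circles of small radius $\varepsilon$ around $0$ and $1$. They start at $\varepsilon$ and $1-\varepsilon$ with the standard load $v$. The chain
$$\frac{S_0}{a-1}+[\varepsilon,1-\varepsilon]-\frac{S_1}{b-1}$$
is a compact cycle. It represents $\Delta^1$, because the two punctured discs, slit along $(0,1)$, have the locally finite boundaries $S_0-(a-1)(0,\varepsilon]$ and $S_1+(b-1)[1-\varepsilon,1)$. The same construction works for $v^{-1}$.

Deform the interval loaded with $v^{-1}$ into the upper semicircle from $0$ to $1$. The circle $S_0$ crosses it once, negatively, and the product of the loads there is $1$. The circle $S_1$ crosses it once, positively, and the product of the loads there is $b$. Hence
$$\Delta^1\bullet\Delta^1=-\frac1{a-1}-\frac b{b-1}=\frac{1-ab}{(1-a)(1-b)}.$$

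\subsection{The form $\omega_1$}

Put $\nabla=d+d\log v\,\wedge$. The exponents of $v$ at $c=0,1,\infty$ are not integers. So termwise integration gives a holomorphic solution $\psi_c=v^{-1}\int v\,\omega_1$ of $\nabla\psi_c=\omega_1$ near each $c$. We have $\psi_0(0)=1/\alpha$, $\psi_1(1)=-1/\beta$ and $\psi_\infty(\infty)=0$. Let $h_c$ be a cut-off function equal to $1$ near $c$, with small support. Then $\omega_1-\sum_c\nabla(h_c\psi_c)$ has compact support. The same construction works for $v^{-1}$. By Stokes' theorem,
$$\omega_1\bullet\omega_1=-\sum_c\int dh_c\wedge\psi_c\,\omega_1
=2\pi i\sum_c\mathop{\rm Res}_{c}(\psi_c\,\omega_1)=2\pi i\Big(\frac1\alpha+\frac1\beta\Big).$$

\end{document}
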